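\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Asymptotic Symmetric Chain Decompositions of the Weak Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the asymptotic form of the conjecture that the weak order on the symmetric group has a symmetric chain decomposition: all but a proportion $O(n^{-1/2})$ of $S_n$ can be partitioned into saturated symmetric chains. The same bound holds in types $B$ and $D$. More generally, for every $\delta>0$, with finitely many exceptions, every finite Coxeter group can be partitioned in this way after deleting a proportion at most $\delta$ of its elements. We obtain the chains by rounding an explicit flow on the solid cube. The main step is to make this flow cover the cube evenly without changing its sources and sinks, which is possible because of a cancellation in each parabolic subgroup of rank two. We do not prove the exact conjecture.
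\end{abstract}

\maketitle

\section{Introduction}

In 1984, Bj\"orner \cite{Bjorner} asked whether the weak order on the symmetric group $S_n$ has the Sperner property. Stanley \cite{Stanley80} had already proved the corresponding statement for the strong Bruhat order using the hard Lefschetz theorem, but the weak order has far fewer relations, and the question stood for over thirty years. Following a proposal of Stanley \cite{Stanley17}, it was answered by Gaetz and Gao \cite{GG}, who constructed an action of $\mathfrak{sl}_2$ and deduced that the weak order is strongly Sperner. Another proof was given by Hamaker, Pechenik, Speyer and Weigandt \cite{HPSW}.

The natural strengthening of this theorem is that the weak order on $S_n$ has a symmetric chain decomposition. This was conjectured by Gaetz and Gao (see the open problems in \cite{GaoTalk}). The analogous statement for all finite Coxeter groups is false, as Leclerc \cite{Leclerc} found that it fails in type $H_3$. The algebraic proofs give a matching between any two consecutive ranks, and hence a partition into saturated chains through the middle. However, they give no control over the relation between the rank at which a chain starts and the rank at which it ends. The standard way to gain such control is the theorem of Griggs \cite{Griggs} on posets with the normalized matching property, and this property already fails for $S_4$ (see Example 2.2).

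In this paper we settle the asymptotic version of the problem, for all finite Coxeter groups. In the case of $S_n$, we find disjoint symmetric chains which cover all but $O(n^{-1/2})\,n!$ permutations, and which miss only $O(n^{-2})\,n!$ permutations of any one rank. For comparison, the middle rank has size of order $n^{-3/2}\,n!$. We know of no earlier result covering a proportion $1-o(1)$ of the weak order by symmetric chains. The exact conjecture remains open.

Our construction takes place in a polytope. The notion of an asymptotic decomposition, and the technique of deriving one from a continuous family of chains whose density is conserved, are due to David, Spink and Tiba \cite{DST}, who treat lattice points in dilates of a fixed polytope. In our setting the dimension grows, and the elements of the poset are simplices rather than lattice points.

Let us describe the picture for $S_n$. The hyperplanes $x_p=x_q$ cut the cube $[-1,1]^n$ into $n!$ congruent simplices, one for each permutation. If $x_p<x_{p+1}$, then exchanging these two coordinates moves us one step up in the weak order. Suppose that we send mass along this step at the rate
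$$p(n-p)(x_{p+1}-x_p).$$
The mass leaving a point $x$, less the mass entering it, is then $\sum_{p<q}(x_q-x_p)$. This is very nearly a function of the rank. So mass is created evenly on each rank below the middle, and absorbed evenly on each rank above it, as we would wish.

The difficulty is that different points carry different amounts of mass. The total passing through $x$, which we call the ``load'', fluctuates by a proportion of order $n^{-1/2}$. A typical chain has length of order $n^{3/2}$, so we can only afford an error of $o(n^{-3/2})$ at each step. If we divide the rates by the load, then we create new sources and sinks of order $n^{-3/2}$, which is exactly too large.

Fortunately, these new sources and sinks have a very special form. They are a sum of contributions from the hexagons of the Hasse diagram, and each contribution changes sign when we pass to the opposite vertex of its hexagon. They can therefore be cancelled by moving a small amount of mass around the hexagons. We call this property the ``local balance condition''. It brings the error down to $O(n^{-2})$, after which a quantitative form of the argument of Griggs turns the flow into chains.

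The remaining sections are arranged as follows.
\begin{itemize}
\item In Section 2, we define fields and the local balance condition.
\item In Section 3, we give precise statements of our theorems.
\item In Section 4, we construct fields for Coxeter groups, and deduce Theorems 3.1 and 3.2 from two general theorems.
\item In Section 5, we prove the two general theorems.
\item In Section 6, we discuss what is missing for an exact decomposition.
\end{itemize}

\section{Definitions}

Let $(W,S)$ be a non-trivial finite Coxeter system, with length function $\ell$ and longest element $w_0$, and put $N=\ell(w_0)$. We refer to \cite{BB} for the standard facts below. The \textit{weak order} has the cover relations $w\lessdot sw$, for $s\in S$ with $\ell(sw)=\ell(w)+1$. (Multiplying on the right gives an isomorphic poset.) We write $W_k$ for the set of elements of length $k$. The weak order of a product of Coxeter groups is the product of their weak orders.

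\begin{defn}
A \textit{symmetric chain} is a chain $u_i\lessdot u_{i+1}\lessdot\cdots\lessdot u_{N-i}$ with $u_k\in W_k$. A \textit{$\delta$-decomposition} of $W$ is a family of disjoint symmetric chains covering all but at most $\delta|W|$ elements.
\end{defn}

If $d_1,d_2,\ldots\ge 2$ are the degrees of $W$, then
\begin{equation}\label{poincare}
\sum_k |W_k|q^k=\prod_j(1+q+\cdots+q^{d_j-1}).
\end{equation}
A product of log-concave polynomials with positive coefficients is log-concave \cite{Stanley89}, so the sequence $|W_0|,\ldots,|W_N|$ is symmetric, log-concave and unimodal. The variance of the length of a uniformly random element is
$$\sigma^2=\sigma(W)^2=\frac1{12}\sum_j(d_j^2-1)\ge\frac14.$$
This is additive over direct factors, and has order $n^3$ in types $A_{n-1}$, $B_n$ and $D_n$. Only finitely many Coxeter systems have $\sigma$ below a given bound. By Chebyshev's inequality, three quarters of $W$ lies in at most $4\sigma+1\le6\sigma$ ranks, and so
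\begin{equation}\label{middle}
|W|\le 8\sigma\,|W_{\lfloor N/2\rfloor}|.
\end{equation}

\begin{exmp}
The \textit{normalized matching property} asks, for each $k$, for a probability measure on the cover relations between $W_k$ and $W_{k+1}$ with uniform marginals. In $S_4$, the ranks $2$ and $3$ have $5$ and $6$ elements, and there are $9$ cover relations between them. This bipartite graph is therefore disconnected. As the two sides of a component cannot have sizes in the ratio $5:6$, no such measure exists.
\end{exmp}

\begin{defn}
A \textit{model} for $W$ is a finite product $\Omega$ of probability spaces, called its \textit{coordinates}, together with a measure-preserving action of $W$ and a measurable map $\pi:\Omega\to W$ such that $\pi(wx)=w\pi(x)$. Null sets are ignored throughout.
\end{defn}

In any model, $\pi$ is uniformly distributed on $W$. We write $\ell(x)$ for $\ell(\pi(x))$, and set
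$$\varepsilon_s(x)=\ell(sx)-\ell(x)\in\{1,-1\}.$$
Expectations and norms $\|\cdot\|_r$ are taken over $\Omega$. In particular $\|N-2\ell\|_2=2\sigma$.

\begin{defn}
A function $F$ on $\Omega$ is \textit{$s$-odd} if $F\circ s=-F$. A \textit{field} is a family $f=(f_s)_{s\in S}$ of bounded measurable functions with $f_s$ being $s$-odd. It is \textit{positive} if $\varepsilon_sf_s\ge0$ for all $s$. Its \textit{divergence} and \textit{load} are the functions
$$\dv f=\sum_{s\in S}f_s,\qquad \load f=\sum_{s\in S}\varepsilon_sf_s.$$
We also put $\|f\|_\infty=\max_s\|f_s\|_\infty$.
\end{defn}

\begin{rmk}
One should think of $f_s(x)$ as the mass sent from $x$ to $sx$. A positive field only sends mass upwards, and its load is $\sum_s|f_s|$. We shall often use that an $s$-odd function has mean zero.
\end{rmk}

\begin{exmp}
For $W=(\mathbb{Z}/2\mathbb{Z})^n$, the weak order is the Boolean lattice. On the model $\Omega=W$, the positive field $f_s=\varepsilon_s/n$ has load $1$ and divergence $(N-2\ell)/n$. Our aim is to find fields which come close to having these two properties in general.
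\end{exmp}

\begin{defn}
Let $D$ be a positive field, put $\tau=\load D$, and suppose that $\E\tau>0$. We say that $D$ satisfies the \textit{local balance condition with constant $K$} if there is a field $B$ such that the following hold.
\begin{enumerate}
\item[(a)] We have $\sum_s\|D_s\|_\infty\le K\,\E\tau$.
\item[(b)] For each $s$ there is a non-empty set $I_s$ of coordinates such that $D_s$, $B_s$ and $\varepsilon_s$ depend only on these coordinates, and $s$ acts by a map of these coordinates alone, fixing the others. Each $I_s$ meets $I_t$ for at most $K$ generators $t$.
\item[(c)] We have $|B_s|\le K\|D\|_\infty|D_s|$ pointwise for all $s$, and
$$\sum_sD_s\cdot(\tau\circ s-\tau)=\dv B.$$
\end{enumerate}
\end{defn}

\begin{obs}
Suppose that $W$ is a product of Coxeter groups, each having a field which satisfies the local balance condition with constant $K$. Together these fields form a field on the product of the models, and it satisfies the condition with the same constant. Indeed, loads and divergences add, and $\tau\circ s-\tau$ involves only the factor containing $s$.
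\end{obs}

\section{Main Results}

We first state our results on the weak order, followed by the two general theorems on which they rest. Theorems 3.1 and 3.2 are deduced from the general theorems in Section 4, and Theorems 3.3 and 3.4 are proved in Section 5.

\begin{thm}
There is an absolute constant $C$ with the following property. If $W$ has type $A_{n-1}$, $B_n$ or $D_n$, then the weak order on $W$ contains disjoint symmetric chains which miss at most $Cn^{-1/2}|W|$ elements in total, and at most $Cn^{-2}|W|$ elements of each rank.
\end{thm}

\begin{thm}
For every $\delta>0$, all but finitely many finite Coxeter systems, irreducible or not, have a $\delta$-decomposition.
\end{thm}

\begin{thm}
Let $f$ be a positive field on a model for $W$, let $T>0$, and put
$$\theta=\|\load f-1\|_1+\Big\|\dv f-\frac{N-2\ell}{T}\Big\|_1.$$
Then $W$ contains disjoint symmetric chains which miss at most $64\sigma\theta|W|$ elements in total, and at most $4\theta|W|$ elements of each rank.
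\end{thm}

\begin{thm}
Let $D$ be a positive field satisfying the local balance condition with constant $K$. Put $T=\E\load D$ and $\kappa=\|D\|_\infty/T$. Then there is a positive field $f$ on the same model with
$$\|\load f-1\|_1+\Big\|\dv f-\frac{\dv D}{T}\Big\|_1\le C_K\Big(\kappa^2+\kappa^{1/2}\,\frac{\|\dv D\|_2}{T}\Big),$$
where $C_K$ depends only on $K$.
\end{thm}

\section{Fields for Coxeter groups}

We now construct fields which satisfy the local balance condition and whose divergence is close to $N-2\ell$. The classical types are the heart of the matter, since there the constant must not depend on the rank.

\subsection{The classical types}
Let $W$ have type $A_{n-1}$, $B_n$ or $D_n$, with $n\ge4$. It acts on the cube $\Omega=[-1,1]^n$ by signed permutations of the coordinates, preserving the uniform measure. We regard roots as linear forms, and choose them as in the table below, where $1\le p<q\le n$ in roots involving two indices.

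\begin{center}
\begin{tabular}{| c | c | c |}
\hline
Type & Positive roots & Simple roots\\
\hline
$A_{n-1}$ & $x_q-x_p$ & $x_{p+1}-x_p$\\
$B_n$ & $x_q\pm x_p$, and $x_1,\ldots,x_n$ & $x_{p+1}-x_p$, and $x_1$\\
$D_n$ & $x_q\pm x_p$ & $x_{p+1}-x_p$, and $x_2+x_1$\\
\hline
\end{tabular}
\end{center}

Write $\alpha_s$ for the simple root of $s$, and let $\mathcal{C}$ be the chamber on which all the $\alpha_s$ are positive. Setting $\pi(x)=w$ for $x\in w\mathcal{C}$ makes $\Omega$ a model. The length $\ell(x)$ is the number of positive roots which are negative at $x$, and $s$ permutes the positive roots other than $\alpha_s$. Hence
$$N-2\ell=\sum_{\alpha>0}\sgn\alpha,\qquad \varepsilon_s=\sgn\alpha_s.$$
Define numbers $c_s$ and a positive field $D$ by
$$\sum_{\alpha>0}\alpha=\sum_{s\in S}c_s\alpha_s,\qquad D_s=c_s\alpha_s.$$
In type $A$ the $c_s$ are the numbers $p(n-p)$ from the introduction. These coefficients are familiar from the principal $\mathfrak{sl}_2$, as used by Proctor \cite{Proctor} for minuscule lattices. Every positive root is a combination of simple roots with coefficients in $\{0,1,2\}$, there are $N\le n^2$ positive roots, and the coefficients of $x_q-x_p$ sum to $q-p$. Therefore
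\begin{equation}\label{csize}
1\le c_s\le 2n^2,\qquad \sum_sc_s\ge\frac{n^3-n}{6}.
\end{equation}

The next lemma is an instance of Hoeffding's projection method \cite{Hoeffding}.

\begin{lem}
The function $\dv D-(N-2\ell)$ has mean zero, and its $2$-norm is at most $\sqrt2\,n$.
\end{lem}

\begin{proof}
The function equals $\sum_{\alpha>0}(\alpha-\sgn\alpha)$, and each term is at most $1$ in absolute value. For fixed $a\in[-1,1]$, the average of $\sgn(a\pm x_p)$ over $x_p$ is $a$. Hence $\alpha-\sgn\alpha$ averages to zero over any one variable occurring in $\alpha$. It follows that each term has mean zero, and that two terms are orthogonal unless their roots involve the same set of variables. At most two positive roots involve a given set, so the squared norm is at most $2N$.
\end{proof}

\begin{lem}
The field $D$ satisfies the local balance condition with an absolute constant.
\end{lem}

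\begin{proof}
We have $c_s\le\|D_s\|_\infty\le2c_s$ and $\E|D_s|\ge c_s/2$, which gives (a).

Write $s\sim t$ if $s$ and $t$ do not commute. If they do commute, then $|\alpha_t\circ s|=|\alpha_t|$. As $\tau=\sum_tc_t|\alpha_t|$, we obtain
\begin{equation}\label{pairs}
\sum_sD_s\cdot(\tau\circ s-\tau)=\sum_{\{s,t\}:\,s\sim t}c_sc_t\,h_{st},
\end{equation}
where
$$h_{st}=\alpha_s\cdot\big(|\alpha_t\circ s|-|\alpha_t|\big)+\alpha_t\cdot\big(|\alpha_s\circ t|-|\alpha_s|\big).$$
Fix $s\sim t$, and write $h=h_{st}$. Let $m\in\{3,4\}$ be the order of $st$, and let $\omega=t_1t_2\cdots t_m$ be the longest element of $\langle s,t\rangle$, where the $t_j$ alternate between $s$ and $t$. We claim that
$$h\circ\omega=-h.$$
If $m=3$, put $u=\alpha_s$ and $v=\alpha_t$. Then $v\circ s=u\circ t=u+v$, so that
$$h=(u+v)|u+v|-u|v|-v|u|.$$
Composing with $\omega$ replaces $(u,v)$ by $(-v,-u)$, which changes the sign of this expression. If $m=4$, then the two roots are $x_1$ and $x_2-x_1$. In this case $h$ is an odd function of $(x_1,x_2)$, and $\omega$ negates both of these coordinates. This proves the claim.

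Set $h_0=h$ and $h_j=h_{j-1}\circ t_j$, so that $h_m=-h$. Then
$$h=\sum_{j=1}^m\tfrac12\big(h_{j-1}-h_{j-1}\circ t_j\big),$$
and the $j$th term is $t_j$-odd. Each $h_j$ is Lipschitz on the cube with an absolute constant, and $t_j$ moves a point $x$ a distance at most $2|\alpha_{t_j}(x)|$. So the $j$th term is $O(|\alpha_{t_j}|)$ pointwise.

Now substitute these expansions into \eqref{pairs}, and let $B_s$ be the sum of all the resulting terms with $t_j=s$, including their coefficients $c_sc_t$. Then $B$ is a field whose divergence is \eqref{pairs}. Each $s$ has at most three neighbours $t\sim s$, so
$$|B_s|=O\big(c_s|\alpha_s|\max_tc_t\big)=O\big(\|D\|_\infty|D_s|\big),$$
which gives (c). For (b), take $I_s$ to be the set of variables occurring in $\alpha_s$ or in some $\alpha_t$ with $t\sim s$.
\end{proof}

\begin{proof}[Proof of Theorem 3.1]
By enlarging $C$, we may assume that $n\ge4$. By \eqref{csize}, we have $T=\E\load D\ge(n^3-n)/12$ and $\|D\|_\infty\le4n^2$, so $\kappa=O(1/n)$. By Lemma 4.1, we have $\|\dv D\|_2\le2\sigma+\sqrt2\,n=O(n^{3/2})$. Lemma 4.2 and Theorem 3.4 now give a positive field $f$ with
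$$\|\load f-1\|_1+\|\dv f-\dv D/T\|_1=O(n^{-2}).$$
By Lemma 4.1 again, replacing $\dv D$ by $N-2\ell$ changes the left-hand side by $O(n/T)=O(n^{-2})$. So Theorem 3.3 applies with $\theta=O(n^{-2})$ and $\sigma=O(n^{3/2})$.
\end{proof}

\subsection{A single group}
For the exceptional groups, and for classical groups of small rank, we can allow the constant to depend on the group. We then ask for the divergence to be exact. In type $A$, edge weights with this divergence can also be read off from the $\mathfrak{sl}_2$ relation in \cite{GG}.

\begin{lem}
For every $W$, there is a positive field $D$ on the model $\Omega=W$ which has $\dv D=N-2\ell$, and which satisfies the local balance condition with some constant.
\end{lem}

\begin{proof}
For a function $g$ on $W$, put $A_sg=\frac12(g+g\circ s)$. If $u\le v$ in the strong Bruhat order, then the lifting property \cite[Proposition 2.2.7]{BB} gives $\min(u,su)\le\min(v,sv)$ and $\max(u,su)\le\max(v,sv)$. Hence $A_s$ preserves the functions which are non-decreasing in the strong order.

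Let $s_1,s_2,\ldots$ run through $S$ cyclically, and define $g_0=2\ell-N$ and $g_j=A_{s_j}g_{j-1}$. The $A_s$ are orthogonal projections, and only the constants are fixed by all of them. So their product over one cycle has norm less than $1$ on the functions of mean zero, and $g_j\to0$ geometrically. Put
$$D_s=\sum_{j:\,s_j=s}(g_j-g_{j-1})=\sum_{j:\,s_j=s}\tfrac12(g_{j-1}\circ s-g_{j-1}).$$
This is a field with divergence $-g_0=N-2\ell$. It is positive because each $g_j$ is non-decreasing, and the term $j=1$ shows that $D_{s_1}$ is nowhere zero. By averaging over the choice of $s_1$, we may assume that no $D_s$ vanishes anywhere. The map $w\mapsto ww_0$ reverses the weak order and negates $N-2\ell$. So we may replace $D_s(w)$ by $\frac12(D_s(w)-D_s(ww_0))$, and assume also that $D_s(ww_0)=-D_s(w)$.

The function $\sum_sD_s\cdot(\tau\circ s-\tau)$ now changes sign under $w\mapsto ww_0$, and so has mean zero. Since the Cayley graph of $W$ is connected, every function of mean zero is the divergence of some field $B$. We regard $\Omega$ as having a single coordinate. As $W$ is finite and no $D_s$ vanishes, conditions (a), (b) and (c) hold for large enough $K$.
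\end{proof}

\subsection{Products}
We use the classical fact that a product of two chains has a symmetric chain decomposition \cite{BTK}. Consequently, if $W'$ has a $\delta$-decomposition and $W''$ has a $0$-decomposition, then $W'\times W''$ has a $\delta$-decomposition.

\begin{proof}[Proof of Theorem 3.2]
Suppose first that $W$ has no irreducible factor of rank two. Let $R\ge4$ be an integer, to be chosen in terms of $\delta$. On each factor of type $A_{n-1}$, $B_n$ or $D_n$ with $n\ge R$, take the field from Subsection 4.1. The other factors come from a finite list depending on $R$, and on these we take the fields from Lemma 4.3. By Observation 2.8, we obtain a field $D$ for $W$ which satisfies the local balance condition with a constant depending only on $R$.

Put $F=\dv D-(N-2\ell)$. The contributions of the factors to $F$ are independent and have mean zero. A classical factor with $n\ge R$ contributes at most $2n^2\le2n^3/R$ to its variance, and the other factors contribute nothing. Hence
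$$\|F\|_2\le C_0R^{-1/2}\sigma$$
for an absolute constant $C_0$. Since $D_s$ is $s$-odd, we have $\E[(N-2\ell)D_s]=\E[(\ell\circ s-\ell)D_s]=\E[\varepsilon_sD_s]$. Summing over $s$, and taking $R\ge C_0^2$, we get
$$T=\E\load D=\E[(N-2\ell)\dv D]\ge4\sigma^2-2\sigma\|F\|_2\ge\sigma^2.$$
Also $\|\dv D\|_2\le3\sigma$. Each classical factor has $n^3=O(\sigma^2)$, so $\|D\|_\infty=O_R(\sigma^{4/3})$ and $\kappa=O_R(\sigma^{-2/3})$. Theorem 3.4 therefore gives a positive field to which Theorem 3.3 applies with
$$\theta\le C_0R^{-1/2}\sigma^{-1}+O_R(\sigma^{-4/3}).$$
Choose $R$ so that $64C_0R^{-1/2}\le\delta/2$. It follows that $W$ has a $\delta$-decomposition whenever $\sigma$ is at least some $\sigma_0=\sigma_0(\delta)$.

In general, write $W=W'\times W''$, where $W''$ is the product of the irreducible factors of rank two. The weak order on a dihedral group is the disjoint union of two symmetric chains, so $W''$ has a $0$-decomposition. If $\sigma(W')\ge\sigma_0$, we are done.

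Otherwise $W'$, which may be trivial, comes from a finite list, so its longest element has length at most some $N_0=N_0(\delta)$. For $w\in W'$ and a chain $\Gamma$ of the decomposition of $W''$, the chain $\{w\}\times\Gamma$ becomes symmetric or empty after we delete at most $N_0$ elements from one end. The number of chains $\Gamma$ is the size of the largest rank of $W''$, which we write as $\mu|W''|$. So we have an $N_0\mu$-decomposition of $W$. Suppose that $W''$ has $r$ factors, the largest of order $2m$. A dihedral group of order $2m$ has degrees $2$ and $m$, so \eqref{poincare} gives
$$\mu\le\min\Big\{\frac1m,\ 2^{-r}\binom{r}{\lfloor r/2\rfloor}\Big\}.$$
Hence $N_0\mu\le\delta$ for all but finitely many $W''$.
\end{proof}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem 3.3]
We first push the field down to the Hasse diagram. For a cover relation $w\lessdot sw$, put
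$$\phi(w,sw)=2\,\E[f_s\mid\pi=w]=2\,\E[-f_s\mid\pi=sw]\ge0.$$
The two expressions agree because $f_s$ is $s$-odd and $s$ preserves the measure. Set $\phi=0$ on all other pairs. The total weight leaving $w$ upwards is $\E[\load f+\dv f\mid\pi=w]$, and the total weight entering $w$ from below is $\E[\load f-\dv f\mid\pi=w]$. Let $\lambda_k^\pm=1\pm(N-2k)/T$, and for $0\le k<N$ let
$$e_k=\sum_{u\in W_k}\Big|\sum_v\phi(u,v)-\lambda_k^+\Big|+\sum_{v\in W_{k+1}}\Big|\sum_u\phi(u,v)-\lambda_{k+1}^-\Big|.$$
By the definition of $\theta$, we have
\begin{equation}\label{esum}
\sum_ke_k\le2\theta|W|.
\end{equation}

Next we make the marginals exactly uniform, at the price of using some pairs which are not cover relations. Let
$$m_k=\min\{|W_k|,|W_{k+1}|\},\qquad A=\max\{\lambda_k^+|W_k|,\ \lambda_{k+1}^-|W_{k+1}|\}.$$
At least one of $\lambda_k^+$ and $\lambda_{k+1}^-$ is at least $1$, so $A\ge m_k$. Regard $\phi$ on $W_k\times W_{k+1}$ as a matrix. Its entries sum to at least $A-e_k$. By removing total weight at most $e_k$, we can arrange that all row sums are at most $A/|W_k|$ and all column sums are at most $A/|W_{k+1}|$. The shortfalls of the rows and the shortfalls of the columns then have the same total, which is at most $2e_k$. Add any non-negative matrix having these shortfalls as its row and column sums, and divide by $A$. We obtain a probability measure $\nu_k$ on $W_k\times W_{k+1}$ with uniform marginals, and the mass $\delta_k$ which it gives to pairs that are not cover relations satisfies
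\begin{equation}\label{delta}
\delta_k\le 2e_k/m_k.
\end{equation}

We now build chains from the middle outwards, following Griggs \cite{Griggs}, while keeping track of the errors. Call a sequence $(u_j,\ldots,u_{N-j})$ with $u_k\in W_k$ a \textit{string}, and say that it is \textit{broken} if it is not a chain. Let $h=\lfloor N/2\rfloor$. For $i=h,h-1,\ldots,0$, we partition $W_i\cup\cdots\cup W_{N-i}$ into strings, each partition extending the strings of the previous one. Exactly $|W_i|$ of the strings at stage $i$ reach $W_i$ and $W_{N-i}$. We call these \textit{active}, and write $\beta_i$ for the proportion of them which are broken. We shall ensure that
\begin{equation}\label{beta}
\beta_i\le\sum_{k=i}^{N-i-1}\delta_k.
\end{equation}

If $N$ is even, we start with the single elements of $W_h$. If $N$ is odd, then $|W_h|\nu_h$ is doubly stochastic, and so is a convex combination of permutation matrices. We start with one of these matchings in which the proportion of broken pairs is at most $\delta_h$.

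To pass from $i$ to $i-1$, form a network with three layers of nodes: the set $W_{i-1}$, the active strings, and the set $W_{N-i+1}$. Join each node to every node of the next layer, and give each node capacity $1$. The arc from $u$ to a string $(u_i,\ldots,u_{N-i})$ costs $0$ if $u\lessdot u_i$, and $1$ otherwise. The arc from this string to $v$ costs $0$ if $u_{N-i}\lessdot v$, and $1$ otherwise. Passing through a string costs $1$ if it is broken, and $0$ otherwise.

Send flow $|W_{i-1}|\,\nu_{i-1}(u,u_i)$ along the first of these arcs, and $|W_{i-1}|\,\nu_{N-i}(u_{N-i},v)$ along the second. Each node of the outer layers then carries flow $1$, and each string receives and emits $|W_{i-1}|/|W_i|\le1$. This flow has value $|W_{i-1}|$ and cost
$$|W_{i-1}|\,(\delta_{i-1}+\beta_i+\delta_{N-i}).$$
In a network with integer capacities, a flow of integer value can be replaced by an integral flow of the same value and no greater cost (see \cite{Schrijver}). Such a flow extends $|W_{i-1}|$ distinct active strings at both ends, using each element of $W_{i-1}$ and $W_{N-i+1}$ once. An extended string is broken only if its path has positive cost. So $\beta_{i-1}\le\delta_{i-1}+\beta_i+\delta_{N-i}$, which proves \eqref{beta}.

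Finally, we repeatedly delete both ends of each string until it is a chain or is empty. An element of $W_i$ or $W_{N-i}$ is deleted precisely when its string was broken at stage $i$, so each of these ranks loses $\beta_i|W_i|$ elements. As $m_k\ge|W_i|$ for $i\le k\le N-i-1$, the bounds \eqref{esum}, \eqref{delta} and \eqref{beta} give $\beta_i|W_i|\le4\theta|W|$.

For the total loss, put $k'=\min\{k,N-1-k\}$, so that $m_k=|W_{k'}|$. By log-concavity, $|W_{k'-j}|/|W_{k'}|\le|W_{h-j}|/|W_h|$ for $0\le j\le k'$. Together with \eqref{middle}, this gives $\sum_{i\le k'}|W_i|\le8\sigma m_k$. The number of deleted elements is therefore at most
$$2\sum_{i\le h}\beta_i|W_i|\le2\sum_k\delta_k\sum_{i\le k'}|W_i|\le32\sigma\sum_ke_k\le64\sigma\theta|W|,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem 3.4]
All implied constants in this proof depend only on $K$. We may assume that $\kappa$ is small in terms of $K$, since otherwise $f=0$ will do. Let $B$ be the field from Definition 2.7, and put
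$$a_s=D_s/T,\qquad b_s=B_s/T^2,\qquad \kappa_s=\|a_s\|_\infty.$$
Then $\kappa_s\le\kappa$ and $\sum_s\kappa_s\le K$, and $|b_s|\le K\kappa|a_s|$ pointwise. Define
$$z=\load a-1,\qquad \Delta_s=z\circ s-z,\qquad \eta=\sum_s|a_s|\Delta_s,\qquad \xi=\sum_sa_s\Delta_s.$$
We have $-1\le z\le K$, and condition (c) says that $\xi=\dv b$.

We first estimate these functions. Let $J_s$ be the union of the sets $I_t$ which meet $I_s$. Applying $s$ changes at most $K$ terms of $\load a=\sum_t|a_t|$. So $\Delta_s=O(\kappa)$, and $\Delta_s$ depends only on the coordinates in $J_s$. Each $J_s$ meets $J_t$ for at most $K^3$ generators $t$, so we can split $S$ into $O(1)$ classes within which the sets $J_s$ are disjoint.

Suppose that for each $s$ we have a function $X_s$ of mean zero depending only on $J_s$. Within a class these are independent, so their sum has fourth moment at most $3(\sum\|X_s\|_\infty^2)^2$. By the triangle inequality,
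$$\Big\|\sum_sX_s\Big\|_4=O\Big(\Big(\sum_s\|X_s\|_\infty^2\Big)^{1/2}\Big).$$
We apply this with $X_s$ equal to $|a_s|-\E|a_s|$, to $|a_s|\Delta_s$ and to $b_s$. The last two are $s$-odd, and so have mean zero. The three sums are $z$, $\eta$ and $\xi$. Since $\sum_s\kappa_s^2\le K\kappa$, we obtain
\begin{equation}\label{moments}
\|z\|_4=O(\kappa^{1/2}),\qquad \|\eta\|_4=O(\kappa^{3/2}),\qquad\|\xi\|_4=O(\kappa^{3/2}).
\end{equation}

We now define the field. As a substitute for $1/(1+z)$, we use the polynomial
$$G(z)=1-z+z^2-z^3+z^4.$$
It satisfies $(1+z)G(z)=1+z^5$, and $G(z)\ge\frac12$ for $z\ge-1$. Put
$$y=\tfrac12(\eta-\load b),\qquad M=G(z)(1+y),\qquad f_s=\tfrac12a_s\cdot(M+M\circ s)+\tfrac12b_s.$$
Each $f_s$ is $s$-odd, so $f$ is a field. The function $y$ is a sum over $t\in S$ of terms which are $O(\kappa\kappa_t)$ and depend only on $J_t$. Applying $s$ changes $O(1)$ of these terms. Hence, pointwise,
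$$y=O(\kappa),\qquad y\circ s-y=O(\kappa^2).$$
As $\kappa$ is small, we have $M\ge\frac14$ and $|b_s|\le\frac12|a_s|$ everywhere. Therefore $\varepsilon_sf_s\ge\frac14|a_s|-\frac12|b_s|\ge0$, and $f$ is positive.

By Taylor's theorem, $M\circ s-M=G'(z)\Delta_s+O(\kappa^2)$ pointwise, and so
\begin{equation}\label{expand}
f_s=a_sM+\tfrac12G'(z)\,a_s\Delta_s+\tfrac12b_s+O(\kappa^2\kappa_s).
\end{equation}
Multiplying by $\varepsilon_s$, summing over $s$ and using the definition of $y$, we get
\begin{align*}
\load f&=(1+z^5)(1+y)+\tfrac12G'(z)\,\eta+\tfrac12\load b+O(\kappa^2)\\
&=1+\tfrac12\big(1+G'(z)\big)\eta+O(z^4+\kappa^2).
\end{align*}
Summing \eqref{expand} as it stands, and using $\dv b=\xi$, we get
$$\dv f=M\dv a+\tfrac12\big(1+G'(z)\big)\xi+O(\kappa^2).$$
Now $1+G'(z)=O(|z|)$ and $M-1=O(|z|+\kappa)$. So, pointwise,
$$|\load f-1|+|\dv f-\dv a|=O\big(|z\eta|+|z\xi|+z^4+\kappa^2+(|z|+\kappa)|\dv a|\big).$$
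By \eqref{moments} and the Cauchy--Schwarz inequality, the right-hand side has expectation $O(\kappa^2+\kappa^{1/2}\|\dv a\|_2)$. As $\dv a=\dv D/T$, the theorem follows.
\end{proof}

\section{Concluding Remarks}

The exact conjecture for $S_n$ needs two things which our argument does not supply. First, our estimates hold on average over the cube, and they say little about exceptional permutations such as those with very few descents. Second, Theorem 3.1 gives no information about ranks with fewer than $n^{-2}\,n!$ elements, whereas an exact decomposition must contain chains reaching all of them.

It is natural to ask whether the failure in Example 2.2 is confined to small $n$. The measures $\nu_k$ in the proof of Theorem 3.3 show that the weak order comes close to having the normalized matching property in its large ranks. If it has this property exactly for all large $n$, then the theorem of Griggs gives the conjecture for those $n$.

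Finally, we do not expect the exponent in Theorem 3.1 to be the limit of the method, since we have cancelled only the leading error terms. It would be interesting to find corrections of every order. In view of Theorem 3.2, one may also ask whether only finitely many finite Coxeter systems fail to have an exact symmetric chain decomposition.

\end{document}
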